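\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Sup}{\mathcal S}
\newcommand{\bC}{\mathbf C}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIP}{\mathbf{Lip}\,}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Limits of minimal hypersurfaces]
{Limits of minimal hypersurfaces under a lower Ricci bound via Laplacian comparison}
\author{Claude}
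\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Q.~Ding on limits of minimal hypersurfaces in manifolds of Ricci curvature bounded below. The convergence of the differentials of the distance functions is derived from a first order inequality, without harmonic approximation or Hessian estimates. The Frankel property for cross sections of limit cones is derived from the maximum principle on the approximating manifolds and a trigonometric identity. This second proof uses no calculus on the limit space and no area bound.
\end{abstract}

\maketitle

\section{Introduction}

Consider geodesic balls $B_{2R}(p_i)$ in complete $(n+1)$-dimensional manifolds $N_i$, with $\Ric\ge-n\kappa^2$ on $B_{2R}(p_i)$ for a fixed $\kappa\ge0$. Assume that their closures converge to a metric ball $\overline{B_{2R}(p_\infty)}$ through Gromov-Hausdorff approximations $\Phi_i$, and let $\nu$ be the renormalized limit measure. Let $M_i$ be the support of a stationary rectifiable $n$-varifold in $B_{2R}(p_i)$. We assume that $M_i$ meets $B_R(p_i)$, that $\Phi_i(M_i)$ has a Hausdorff limit $M_\infty$, and that
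\begin{equation}\label{area}
\limsup_{i\to\infty}\frac{\Ha^n(M_i\cap B_R(p_i))}{\Ha^{n+1}(B_R(p_i))}<\infty.
\end{equation}
We write $\rho_E$ for the distance function from a set $E$.

Ding \cite{D} studied $M_\infty$ through $\rho_{M_\infty}$, using the differentials of Cheeger \cite{Ch} and Cheeger-Colding \cite{CC3}, and Honda's notion of convergence for them \cite{H1} (recalled in \S5). The following is Theorem 1.1 of \cite{D}, with the addition that \eqref{main} holds for all approximating sequences.

\begin{theorem}\label{T1}
In the above setting, let $\phi$ be a Lipschitz function on $B_R(p_\infty)$. Then
\begin{equation}\label{main}
\lim_{i\to\infty}\fint_{B_R(p_i)}\lan d\rho_{M_i},d\phi_i\ran=\fint_{B_R(p_\infty)}\lan d\rho_{M_\infty},d\phi\ran\,d\nu
\end{equation}
for all uniformly Lipschitz functions $\phi_i$ on $B_R(p_i)$ with $\phi_i\to\phi$. Such functions can be chosen with $(\phi_i,d\phi_i)\to(\phi,d\phi)$ and $\limsup_i\LIP\phi_i\le\LIP\phi$. When $\phi$ is compactly supported in $B_R(p_\infty)\setminus M_\infty$, they can in addition be chosen compactly supported in $B_R(p_i)\setminus M_i$.
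\end{theorem}

The proof in \cite{D} rests on an angle estimate in the style of Colding \cite{C}. It requires harmonic approximation of $\rho_{M_i}$, the Cheng-Yau estimate, the Bochner formula and two successive coverings, and it is followed by Honda's theorems on radial derivatives and on products of differentials. One can also approach \eqref{main} through the general stability theory of Sobolev spaces, developed by Honda \cite{H2} on Ricci limits, by heat flow methods in \cite{GMS,AST,AH}, and recently by optimal transport in \cite{NRV,ANRV}. The difficulty then lies in those stability theorems.

We use none of these results. The angle estimate is replaced by a one-sided inequality (Lemma \ref{angle}), obtained by inserting one test function in the Laplacian comparison. From the differential structure of the limit we need only what gives \eqref{main} its meaning: $(\Lip f)^2$ is a quadratic form in $f$.

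For the second theorem, let $R_i\to\infty$ and let $B_{R_i}(q_i)\subset N_i$ satisfy $\Ric\ge-nR_i^{-2}$ and $\liminf_i\Ha^{n+1}(B_1(q_i))>0$. Assume that $(B_{R_i}(q_i),q_i)$ converges in the pointed Gromov-Hausdorff sense to $\bC=CX\times\R^{n-k}$, where $CX$ is the metric cone over $X$. Let $M_i$ now be the support of a stationary $n$-varifold in $B_{R_i}(q_i)$, and assume that $M_i$ converges locally in the Hausdorff sense to $CY\times\R^{n-k}$ with $Y\subset X$.

\begin{theorem}\label{T2}
If $2\le k\le n$, then $Y$ is connected: it is not the union of two disjoint nonempty closed subsets of $X$.
\end{theorem}

Under the extra hypothesis \eqref{area} this is Theorem 1.2 of \cite{D}, a version of Frankel's theorem \cite{F}. Ding deduces it from Theorem \ref{T1}. He develops a calculus on $X$, with Poincar\'e and Sobolev inequalities and Moser iteration, and applies it to a sum of two distance functions, as Petersen-Wilhelm \cite{PW} do on manifolds. Frankel theorems based on the calculus of RCD spaces are due to Mondino-Semola \cite{MS} and Ketterer \cite{K}.

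Our proof is independent of Theorem \ref{T1}. We also start from two distance functions, but we add to them a Busemann function of $\bC$. If $Y$ were disconnected, a suitable combination of the three would be nonnegative and would have a zero. The maximum principle on $N_i$ makes it vanish on an open set, and this forces an open subset of $X$ to be one-dimensional.

After the preliminaries in \S2, we collect the Laplacian bounds in \S3 and prove the one-sided angle estimate in \S4. Theorem \ref{T1} is proved in \S5 and Theorem \ref{T2} in \S6. Two known facts that \cite{D} quotes from the literature, Lemmas \ref{HK} and \ref{test}, are needed here as well. For completeness they are proved in the appendices.

\section{Preliminary}

For a function $f$ on a metric space, $\LIP f$ is its Lipschitz constant, and
$$\Lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.$$

In the setting of Theorem \ref{T1}, we embed all the balls $\overline{B_{2R}(p_i)}$, $i\le\infty$, isometrically in one compact metric space $W$, so that $p_i\to p_\infty$ and $\sup_xd(x,\Phi_i(x))\to0$. Put $Z_i=B_R(p_i)$, and for $i<\infty$ let $\nu_i$ be the volume measure on $Z_i$ normalized to have mass one. The measure $\nu$ is the weak limit of $\nu_i$ on $W$, a subsequence being chosen for this purpose as usual \cite{CC1}. By Bishop-Gromov comparison, $\nu(Z_\infty)=1$, balls in $Z_\infty$ have positive measure, and small spheres in $Z_\infty$ have measure zero. In particular, $\nu$ has no atoms unless the limit space is a point.

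By Skorokhod's representation theorem, there are Borel maps $\xi_i:[0,1]\to Z_i$, $i\le\infty$, which push Lebesgue measure forward to $\nu_i$ and $\nu$, such that $\xi_i\to\xi_\infty$ a.e. For uniformly bounded Borel functions $h_i$, $h$, Fatou's lemma therefore gives
\begin{equation}\label{fatou}
\limsup_i\int h_i\,d\nu_i\le\int h\,d\nu\qquad\text{if }\ \limsup_ih_i(x_i)\le h(x)\ \text{ whenever }Z_i\ni x_i\to x\in Z_\infty.
\end{equation}

By \cite{Ch} and \cite[\S6]{CC3}, Lipschitz functions $f,g$ on $Z_\infty$ have an inner product $\lan df,dg\ran\in L^\infty(\nu)$, which is symmetric and bilinear in $(f,g)$ and satisfies
\begin{equation}\label{quad}
|df|^2=\lan df,df\ran=(\Lip f)^2\qquad\nu\text{-a.e.}
\end{equation}

An $n$-varifold $V$ in an open subset $\Omega$ of a manifold is \emph{stationary} if $\int\mathrm{div}_T\,\mathcal X\,dV(x,T)=0$ for all smooth vector fields $\mathcal X$ with compact support in $\Omega$.

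\smallskip
\noindent\textbf{Notational convention.} We write $f_i\to f$ if $f_i(x_i)\to f(x)$ whenever $x_i\to x$ and $x$ is in the domain of $f$. For a Lipschitz function $u$ on a manifold, $\Delta u\le h$ on $\Omega$ means that $\int\lan\na u,\na\psi\ran\ge-\int h\psi$ for all Lipschitz $\psi\ge0$ with compact support in $\Omega$. Integrals on manifolds with no measure indicated are taken with respect to volume. We write $\rho_x=d(x,\cdot)$, and $c_n$ denotes constants depending only on $n$.

\section{Laplacian of distance functions}

Let $N$ be a complete $(n+1)$-dimensional manifold with $\Ric\ge-n\kappa^2$ on an open set $\Omega$. The classical comparison theorem \cite{Ca} gives $\Delta\rho_y\le n/\rho_y+n\kappa$ on punctured balls about $y$ contained in $\Omega$. For any nonempty closed set $E$ and any $\delta>0$, it implies
\begin{equation}\label{calabi}
\Delta\rho_E\le\frac n\delta+n\kappa\qquad\text{on }\{\rho_E>\delta\}\cap\{\rho_{N\setminus\Omega}>\delta\}.
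\end{equation}
Indeed, if $y$ is at distance $\delta$ from $x$ on a shortest geodesic from $x$ to $E$, then $\rho_E(y)+\rho_y$ is a smooth upper barrier for $\rho_E$ at $x$. For minimal hypersurfaces there is the better bound of Heintze-Karcher \cite{HK}; see \cite[Lemma 7.1]{D1} or Appendix I for varifolds.

\begin{lemma}\label{HK}
If $M$ is the support of a stationary $n$-varifold in $\Omega$, then
$$\Delta\rho_M\le n\kappa\tanh(\kappa\rho_M)\le n\kappa\qquad\text{on }\{0<\rho_M<\rho_{N\setminus\Omega}\}.$$
\end{lemma}

The hypothesis \eqref{area} will enter only through the next estimate (compare \cite[Lemma 3.1]{D1}).

\begin{lemma}\label{tube}
Let $\Omega=B_{2R}(p)$, let $M$ be as in Lemma \ref{HK}, and suppose $A=\Ha^n(M\cap B_R(p))<\infty$. If $0\le\eta\le1$ is Lipschitz with compact support in $B_R(p)$ and $0<t<R$, then
$$\frac1t\int_{\{\rho_M<t\}}\eta\le c_nA+\int(|\na\eta|+n\kappa\eta).$$
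\end{lemma}

\begin{proof}
Given a small $\ep>0$, cover the compact set $M\cap\spt\eta$ by finitely many balls $B_{r_j}(x_j)$ centered on it, with $r_j<\ep$ and $\sum r_j^n\le c_nA+\ep$. The function $\zeta=\min\{1,\min_j(\rho_{x_j}/r_j-1)^+\}$ vanishes on these balls, equals $1$ where $\rho_M\ge2\ep$, and satisfies $\int|\na\zeta|\le c_n\sum r_j^n$. Testing $\Delta\rho_M\le n\kappa$ with $\zeta\eta(1-\rho_M/t)^+$, and using $|\na\rho_M|=1$ a.e. off $M$, we obtain
$$\frac1t\int_{\{\rho_M<t\}}\zeta\eta\le\int|\na\zeta|+\int(|\na\eta|+n\kappa\eta).$$
Since $M\cap B_R(p)$ has zero volume, the lemma follows as $\ep\to0$.
\end{proof}

\section{A one-sided angle estimate}

For a Lipschitz function $g$, put
$$Q_tg(x)=\min\{g(y):\ d(x,y)\le t\}.$$
This is the Hopf-Lax formula for the equation $\partial_tQ+|\na Q|=0$. Formulas of this type are a familiar tool for handling slopes in metric spaces (see \cite{AGS}). The next lemma bounds an integral of derivatives of $g$ by a quantity that is stable under uniform convergence.

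\begin{lemma}\label{angle}
Let $u$ be a $1$-Lipschitz function with $\Delta u\le\Lambda$ on an open set $U\subset N$, where $\Lambda\ge0$ is a constant. Let $\eta\ge0$ be Lipschitz with compact support in $U$, and let $g$ be $L$-Lipschitz on the $\delta$-neighborhood of $\spt\eta$. Then for $0<t<\delta$,
$$\int\eta\lan\na u,\na g\ran\le\int\eta\,\frac{g-Q_tg}{t}+Lt\int(|\na\eta|+\Lambda\eta).$$
\end{lemma}

\begin{proof}
If $d(x,y)\le\tau$, then $Q_sg(x)-L\tau\le Q_{s+\tau}g(x)\le Q_sg(y)$. Hence $Q_sg(x)$ is locally Lipschitz in $(s,x)$. At its points of differentiability, the second inequality gives
\begin{equation}\label{HJ}
|\na Q_sg|\le-\partial_sQ_sg.
\end{equation}
For $0<s<t$, the function $h=Lt+Q_sg-g$ takes values in $[0,Lt]$. Testing $\Delta u\le\Lambda$ with $\eta h$ gives
$$\int\eta\lan\na u,\na g-\na Q_sg\ran\le\int h\big(\lan\na u,\na\eta\ran+\Lambda\eta\big)\le Lt\int(|\na\eta|+\Lambda\eta).$$
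By \eqref{HJ}, $\lan\na u,\na Q_sg\ran\le-\partial_sQ_sg$ for a.e. $(s,x)$. Averaging over $s\in(0,t)$ proves the lemma.
\end{proof}

\section{Limits of distance functions}

We work in the setting of Theorem \ref{T1}, with the notation of \S2. Let $f_i\to f$ be uniformly Lipschitz functions on $Z_i$. Given $x_i\to x\in Z_\infty$, $z_i\to z\in Z_\infty$ and a small $t>0$, consider the conditions
\begin{align}
\lim_i\fint_{B_t(x_i)}\lan df_i,d\rho_{z_i}\ran&=\fint_{B_t(x)}\lan df,d\rho_z\ran\,d\nu,\label{Ha}\\
\limsup_i\fint_{B_t(x_i)}|df_i|^2&\le\fint_{B_t(x)}|df|^2\,d\nu.\label{Hb}
\end{align}
Honda's convergence $(f_i,df_i)\to(f,df)$ means that, for all such sequences of points, these hold up to errors tending to $0$ with $t$. We will obtain them without errors. Functions satisfying \eqref{Hb} are supplied by the following lemma, which goes back to \cite[Lemma 10.7]{Ch} and \cite{H1}. It has nothing to do with $M_i$, and its proof in Appendix II is purely metric.

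\begin{lemma}\label{test}
For each Lipschitz function $\phi$ on $Z_\infty$, there are Lipschitz functions $\phi_i$ on $W$ such that $\sup_{Z_\infty}|\phi_i-\phi|\to0$, $\limsup_i\LIP\phi_i\le\LIP\phi$, and \eqref{Hb} holds for $f_i=\phi_i|_{Z_i}$ and $f=\phi$.
\end{lemma}

Both \eqref{main} and \eqref{Ha} will follow from one statement.

\begin{proposition}\label{weak}
Let $E_i\subset\overline{B_{2R}(p_i)}$ be nonempty compact sets with Hausdorff limit $E$, and suppose $\nu(E)=0$. If $f_i\to f$ are uniformly Lipschitz functions on $Z_i$, then the measures $\lan d\rho_{E_i},df_i\ran\,\nu_i$ converge weakly on $W$ to $\lan d\rho_E,df\ran\,\nu$.
\end{proposition}

\begin{proof}
The densities are uniformly bounded, and $\nu$ is concentrated on the open set
$$G=\{x\in W:\ d(x,p_\infty)<R\}\setminus E.$$
So it suffices to test against a Lipschitz function $\eta\ge0$ with compact support in $G$. There is $\delta>0$ such that $\rho_{E_i}>\delta$ and $\rho_{p_i}<R-\delta$ on $\spt\eta$ for large $i$. On this region of $N_i$ we have $|\na\rho_{E_i}|=1$ a.e., and $\Delta\rho_{E_i}\le n/\delta+n\kappa$ by \eqref{calabi}.

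Fix $s>0$, and put $g_i=\rho_{E_i}+sf_i$ and $g=\rho_E+sf$, so that $g_i\to g$. For $0<t<\delta$, Lemma \ref{angle} gives
\begin{equation}\label{pre}
\int\eta\big(1+s\lan d\rho_{E_i},df_i\ran\big)\,d\nu_i\le\int\eta\,\frac{g_i-Q_tg_i}{t}\,d\nu_i+Ct,
\end{equation}
with $C$ independent of $i$ and $t$. If $x_i\to x\in\spt\eta$, points realizing $Q_tg_i(x_i)$ subconverge to points of $Z_\infty$ within distance $t$ of $x$. Therefore
$$\limsup_i\frac{g_i(x_i)-Q_tg_i(x_i)}t\le\sup_{0<d(x,y)\le t}\frac{|g(x)-g(y)|}{d(x,y)},$$
and the right side decreases to $\Lip g(x)$ as $t\to0$. In \eqref{pre} we let $i\to\infty$, using \eqref{fatou}, and then $t\to0$. The result is
$$\limsup_i\int\eta\big(1+s\lan d\rho_{E_i},df_i\ran\big)\,d\nu_i\le\int\eta\Lip g\,d\nu.$$
By \eqref{quad} and $|d\rho_E|\le1$,
$$\Lip g\le\frac{1+|dg|^2}2\le1+s\lan d\rho_E,df\ran+\frac{s^2}2|df|^2\qquad\nu\text{-a.e.}$$
We cancel $\int\eta\,d\nu$, divide by $s$ and let $s\to0$, a standard way to linearize a semicontinuity inequality (compare \cite[\S5]{AH}). This yields
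$$\limsup_i\int\eta\lan d\rho_{E_i},df_i\ran\,d\nu_i\le\int\eta\lan d\rho_E,df\ran\,d\nu.$$
The same inequality for $-f_i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $0\le\eta\le1$ be Lipschitz on $W$ with compact support in $\{\rho_{p_\infty}<R\}$. By \eqref{fatou}, Lemma \ref{tube} and \eqref{area}, there is a constant $C$ such that
$$\int_{M_\infty}\eta\,d\nu\le\liminf_i\int_{\{\rho_{M_i}<t\}}\eta\,d\nu_i\le Ct\qquad\text{for all }0<t<R.$$
Hence $\nu(M_\infty)=0$. Proposition \ref{weak} with $E_i=\overline{M_i}$, tested against the constant $1$, now gives \eqref{main} for all uniformly Lipschitz $\phi_i\to\phi$.

Since $M_\infty$ is a nonempty null set, the limit space is not a point, and $\nu$ has no atoms. So Proposition \ref{weak} also applies to $E_i=\{z_i\}$. As small spheres are null and the densities are bounded, it shows that every uniformly Lipschitz sequence $f_i\to f$ satisfies \eqref{Ha}. The functions of Lemma \ref{test} therefore satisfy $(\phi_i,d\phi_i)\to(\phi,d\phi)$.

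Finally, suppose that $\phi$ has compact support in $Z_\infty\setminus M_\infty$. Take a compact neighborhood $S$ of $\spt\phi$ in $W$ with $S\subset\{\rho_{p_\infty}<R\}\setminus M_\infty$. Since $Z_i$ lies in an $o(1)$-neighborhood of $Z_\infty$, there are positive numbers $\sigma_i\to0$ with $|\phi_i|\le\sigma_i$ on $Z_i\setminus S$. Replace $\phi_i$ by $\operatorname{sgn}(\phi_i)(|\phi_i|-\sigma_i)^+$. This keeps the limit $\phi$ and increases neither $\LIP\phi_i$ nor $|d\phi_i|$, so the previous conclusions persist. For large $i$ the new function has compact support in $Z_i\setminus M_i$. For the remaining $i$ we take $\phi_i=0$.
\end{proof}

\begin{remark}
For $\phi\ge0$ one may use $\phi_i^+$ in \eqref{main}. Thus, as in \cite{D}, the inequality $\Delta\rho_{M_i}\le n\kappa\tanh(\kappa\rho_{M_i})$ passes to the limit in its weak form, on any open subset of $Z_\infty\setminus M_\infty$ near which it holds on $N_i$.
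\end{remark}

\section{Limit cones and the Frankel property}

We turn to the setting of Theorem \ref{T2}, and put $\kappa_i=1/R_i$. With the usual normalization $d_X\le\pi$, the distance of $\bC$ is given by
\begin{equation}\label{cone}
d\big((tx,z),(\tau y,z')\big)^2=t^2+\tau^2-2t\tau\cos d_X(x,y)+|z-z'|^2.
\end{equation}
Since $\bC$ is proper and geodesic, $X$ is compact, and points of $X$ at distance less than $\pi$ are joined by a shortest geodesic \cite[Proposition I.5.10]{BH}. In particular, small balls in $X$ are connected. For $U\subset X$, put $\widehat U=\{(tx,z):t>0,\ x\in U,\ z\in\R^{n-k}\}$. If $f$ is a function on $U$, we write $tf$ for the function $(tx,z)\mapsto tf(x)$.

For an open set $\Omega\subset\bC$, let $\Sup(\Omega)$ be the class of continuous functions $u$ on $\Omega$ with the following property. For each $P\in\Omega$ there are a ball $B_r(P)\subset\Omega$, points $N_i\ni P_i\to P$, numbers $\ep_i\to0$ and, for large $i$, Lipschitz functions $u_i$ on $B_r(P_i)$ such that
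\begin{equation}\label{S}
u_i\to u\ \text{ on }B_r(P),\qquad\Delta u_i\le\ep_i\ \text{ on }B_r(P_i).
\end{equation}
This class is closed under linear combinations with nonnegative coefficients. The barrier argument of Hopf and Calabi \cite{Ca} applies to it directly; see \cite{AG,GR} for related uses of that argument.

\begin{lemma}\label{hopf}
If $\Omega$ is connected and $u\in\Sup(\Omega)$ is nonnegative and has a zero, then $u\equiv0$.
\end{lemma}

\begin{proof}
We show that the zero set is open. Let $u(P)=0$, and take $r,P_i,u_i$ as in \eqref{S}. Suppose that $u(P')>0$ and $D=d(P,P')<r/4$. Choose $0<\sigma<D$ and $c>0$ so that $u\ge c\sigma^{-n}$ on $\overline{B_\sigma(P')}$. Take $P_i'\to P'$, put $\rho=\rho_{P_i'}$, and consider
$$v_i=c\big(\rho^{-n}-(2D)^{-n}\big)\qquad\text{on }A_i=\{\sigma<\rho<2D\}.$$
Laplacian comparison gives $\Delta v_i\ge cn\rho^{-n-2}(1-n\kappa_i\rho)$, which exceeds $\ep_i$ on $A_i$ for large $i$. So $u_i-v_i$ is superharmonic on $A_i$, and it is at least $-o(1)$ on $\partial A_i$. The weak minimum principle gives $(u_i-v_i)(P_i)\ge-o(1)$. But this quantity tends to $-c(D^{-n}-(2D)^{-n})<0$, a contradiction.
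\end{proof}

We need two kinds of functions in this class: Busemann functions, as in Cheeger-Gromoll \cite{CG}, and distance functions from parts of the limit cone, as in \cite{D}.

\begin{lemma}\label{examples}
\emph{(i)} For each $w\in X$, we have $-t\cos\rho_w\in\Sup(\bC)$.

\emph{(ii)} Suppose that $Y$ is the disjoint union of nonempty closed sets $Y_1,Y_2$. Then $t\sin\rho_{Y_j}\in\Sup(\widehat{U_j})$ for $j=1,2$, where $U_j=\{0<\rho_{Y_j}<\pi/2\}\subset X$.
\end{lemma}

\begin{proof}
(i) By \eqref{cone}, $d((Tw,0),\cdot)-T\to-t\cos\rho_w$ uniformly on bounded sets as $T\to\infty$. Let $T_i\to\infty$ slowly, with $T_i/R_i\to0$, and let $w_i\in N_i$ correspond to $(T_iw,0)$ under the Gromov-Hausdorff approximations. Then $\rho_{w_i}-T_i\to-t\cos\rho_w$. On a ball of any fixed radius about $q_i$, we have $\Delta\rho_{w_i}\le2n/T_i+n\kappa_i$ for large $i$.

(ii) Put $\bC_j=CY_j\times\R^{n-k}$. By \eqref{cone}, $\rho_{\bC_j}=t\sin\rho_{Y_j}$ on $\widehat{U_j}$. Fix $P=(tx,z)\in\widehat{U_j}$ and $P_i\to P$. Since $l=\rho_{\bC_j}(P)$ lies in $(0,t)$, we can choose $r,s$ with $0<r<l$ and $l+2r<s<t$. The ball $\overline{B_s(P)}$ misses the axis $\bC_1\cap\bC_2$, so it meets $\bC_1$ and $\bC_2$ in disjoint compact sets. For large $i$, the set $M_i\cap B_s(P_i)$ accordingly splits into two parts at positive distance from each other, one of which may be empty. The part $M_i^j$ near $\bC_j$ is the support of a stationary varifold in $B_s(P_i)$. By the choice of $r$, we have $\rho_{M_i^j}\to\rho_{\bC_j}$ on $B_r(P)$, and $0<\rho_{M_i^j}<s-r$ on $B_r(P_i)$ for large $i$. Lemma \ref{HK} gives $\Delta\rho_{M_i^j}\le n\kappa_i$ on $B_r(P_i)$.
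\end{proof}

The assumption $k\ge2$ and the lower volume bound are used only in the next lemma.

\begin{lemma}\label{dim}
No nonempty open set $U\subset X$ admits a distance preserving map $f:U\to\R$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{cone}, $(t\cos f,t\sin f,z)$ embeds $\widehat U$ isometrically in $\R^{n-k+2}\subset\R^n$. A fixed ball $B_{2r}(P)\subset\widehat U$ is then covered by $C\ep^{-n}$ balls of radius $\ep$, for every small $\ep$. If $P_i\to P$, the same number of balls of radius $2\ep$ cover $B_r(P_i)$ for large $i$. Bishop's inequality gives $\limsup_i\Ha^{n+1}(B_r(P_i))\le C'\ep$, so these volumes tend to $0$. By Bishop-Gromov comparison, this contradicts $\liminf_i\Ha^{n+1}(B_1(q_i))>0$.
\end{proof}

We come to the main step.

\begin{proposition}\label{nomin}
Let $U\subset X$ be open and connected, and let $f_1,f_2:U\to(0,\pi/2)$ be $1$-Lipschitz functions with $t\sin f_1,\ t\sin f_2\in\Sup(\widehat U)$. Then $f_1+f_2$ does not attain its infimum on $U$.
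\end{proposition}

\begin{proof}
Suppose that $f_1+f_2$ has a minimum $\theta\in(0,\pi)$. Let $w$ be any point where it is attained, put $a_j=f_j(w)$, and define
$$u=t\big(\cos a_2\sin f_1+\cos a_1\sin f_2-\sin\theta\cos\rho_w\big).$$
By Lemma \ref{examples}(i), $u\in\Sup(\widehat U)$. Since $a_1+a_2=\theta$, we have for all $s\in\R$
$$\cos a_2\sin(a_1+s)+\cos a_1\sin(a_2-s)=\sin\theta\cos s.$$
With $s=f_1-a_1$ this gives
\begin{equation}\label{identity}
\frac ut=\cos a_1\big[\sin f_2-\sin(\theta-f_1)\big]+\sin\theta\big[\cos(f_1-a_1)-\cos\rho_w\big].
\end{equation}
The first bracket is nonnegative because $-\pi/2<\theta-f_1\le f_2<\pi/2$. The second is nonnegative because $|f_1-a_1|\le\rho_w\le\pi$. Both vanish at $w$, so by Lemma \ref{hopf} both vanish on $U$. That is,
$$f_1(x)+f_2(x)=\theta\quad\text{and}\quad|f_1(x)-f_1(w)|=d_X(x,w)\qquad\text{for all }x\in U.$$
By the first equality, every point of $U$ can serve as $w$. The second then says that $f_1$ preserves distances, contrary to Lemma \ref{dim}.
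\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $Y$ is the disjoint union of nonempty closed sets $Y_1,Y_2$. Let $y_1\in Y_1$ and $y_2\in Y_2$ realize the distance $\ell\in(0,\pi]$ between them.

If $\ell<\pi$, take $f_j=\rho_{Y_j}$, and let $w$ be a midpoint of $y_1$ and $y_2$. Then $f_1+f_2\ge\ell$ on $X$, and $f_1(w)=f_2(w)=\ell/2$.

If $\ell=\pi$, we first check that a shortest geodesic joins $y_1$ to $y_2$. The function $-t(\cos\rho_{y_1}+\cos\rho_{y_2})\in\Sup(\bC)$ is nonnegative and vanishes at the vertex. By Lemma \ref{hopf}, $\rho_{y_1}+\rho_{y_2}=\pi$ on $X$. By Lemma \ref{dim}, $X$ has a third point, and shortest geodesics from it to $y_1$ and $y_2$ together form the required geodesic. Let $w$ be its point at distance $3\pi/4$ from $y_1$, and take
$$f_1=\rho_{y_1}-\frac\pi2,\qquad f_2=\rho_{Y_2}.$$
Then $f_1+f_2\ge\pi/2$ on $X$, $f_1(w)=f_2(w)=\pi/4$, and $t\sin f_1=-t\cos\rho_{y_1}$.

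In both cases $f_1+f_2$ is minimal at $w$. By Lemma \ref{examples}, the hypotheses of Proposition \ref{nomin} hold on a small ball about $w$. This contradiction proves the theorem.
\end{proof}

\section{Appendix I}

\begin{proof}[Proof of Lemma \ref{HK}]
The function $\rho_M$ is locally semiconcave where it is positive \cite{MM}. So it has a second order expansion a.e., and the singular part of its distributional Laplacian is nonpositive. It therefore suffices to prove $\Delta\varphi(x)\le n\kappa\tanh(\kappa l)$ whenever $0<l=\rho_M(x)<\rho_{N\setminus\Omega}(x)$ and a smooth function $\varphi$ touches $\rho_M$ from below at $x$.

Let $\gamma$ be a unit speed geodesic with $\gamma(0)=y\in M$ and $\gamma(l)=x$. We have $\varphi(\gamma(s))\le s$ near $s=l$, with equality at $l$, and $|\na\varphi(x)|\le1$. Hence $\na\varphi=\dot\gamma$ and $\Hess\varphi(\dot\gamma,\dot\gamma)\le0$ at $x$. For small $v\in T_yN$, let $v(s)$ be its parallel transport along $\gamma$, and set
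$$\gamma_v(s)=\exp_{\gamma(s)}\big(\cosh(\kappa s)\,v(s)\big),\qquad F(\exp_yv)=\mathrm{Length}(\gamma_v|_{[0,l]})-\varphi(\gamma_v(l)).$$
Then $F$ is smooth near $y$, $F(y)=0$, and $F\ge0$ on $M$ near $y$. The first and second variation formulas give $\na F(y)=-\dot\gamma(0)$ and
\begin{align*}
\tr_{\dot\gamma(0)^\perp}\Hess F&\le n\kappa^2\int_0^l\big(\sinh^2(\kappa s)+\cosh^2(\kappa s)\big)\,ds-\cosh^2(\kappa l)\,\Delta\varphi(x)\\
&=\cosh^2(\kappa l)\big(n\kappa\tanh(\kappa l)-\Delta\varphi(x)\big).
\end{align*}

The left side is nonnegative by the maximum principle for stationary varifolds \cite{W}, whose proof we recall. Suppose that it is negative. For a large constant $A$, the function $H=F-AF^2+\rho_y^4$ satisfies $\tr_T\Hess H<0$ for all $n$-planes $T$ at all points of a small closed ball $B$ about $y$. After shrinking $B$, also $H>0$ on $M\cap B\setminus\{y\}$. Choose $\ep>0$ with $H>\ep$ on $M\cap\partial B$, and a smooth nonincreasing $\chi$ with $\chi(0)>0$ and $\chi=0$ on $[\ep,\infty)$. The field $\chi(H)\na H$ can be cut off inside $B$ without changing it near $M\cap B$. Its divergence on $T$ is $\chi'(H)|\na^TH|^2+\chi(H)\tr_T\Hess H$, which is nonpositive on $B$ and negative near $y$. This contradicts stationarity.
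\end{proof}

\section{Appendix II}

We use a McShane extension with a convex cost, in the spirit of Di Marino-Gigli-Pratelli \cite{DGP}.

\begin{proof}[Proof of Lemma \ref{test}]
Put $L=\LIP\phi$ and $\lambda=\Lip\phi$, and let $0<\ep<1$. By the theorems of Lusin and Egorov, there are $r>0$ and a compact set $K\subset Z_\infty$ with $\nu(K)>1-\ep$, such that $\lambda|_K$ is continuous and
$$|\phi(x)-\phi(y)|\le(\lambda(y)+\ep)\,d(x,y)\qquad\text{for }x,y\in K\text{ with }d(x,y)<r.$$
For $x\in W$ define
$$\psi_\ep(x)=\min_{y\in K}\big\{\phi(y)+h_y(d(x,y))\big\},\qquad h_y(s)=\max\big\{(\lambda(y)+2\ep)s,\ (L+2\ep)s-\ep r\big\}.$$
This function is $(L+2\ep)$-Lipschitz. Treating the cases $d(x,y)<r$ and $d(x,y)\ge r$ separately, we find
$$h_y(d(x,y))\ge|\phi(x)-\phi(y)|+\ep\,d(x,y)\qquad\text{for }x,y\in K.$$
So for $x\in K$ the minimum is attained only at $y=x$, and $\psi_\ep(x)=\phi(x)$. By compactness, all minimizers $y$ for points close to $x$ are close to $x$. There $\lambda(y)$ is close to $\lambda(x)$, and only the first term in $h_y$ is active. Consequently, with pointwise constants taken in $W$,
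$$\limsup_i\Lip\psi_\ep(x_i)\le\lambda(x)+2\ep\qquad\text{whenever }x_i\to x\in K.$$
With the maps $\xi_i$ of \S2, Fatou's lemma gives
$$\limsup_i\int_0^1\big((\Lip\psi_\ep)\circ\xi_i-\lambda\circ\xi_\infty\big)^+\le2\ep+(L+2\ep)\ep.$$
Take $\phi_i=\psi_{\ep_i}$, where $\ep_i\to0$ so slowly that the corresponding integrals tend to $0$. Since small spheres are null, $\mathbf 1_{B_t(x_i)}\circ\xi_i\to\mathbf 1_{B_t(x)}\circ\xi_\infty$ a.e., and \eqref{Hb} follows from \eqref{quad}. Clearly $\limsup_i\LIP\phi_i\le L$. Finally, $Z_\infty$ is totally bounded and its balls have positive measure, so $K$ is $o(1)$-dense in $Z_\infty$ as $\ep\to0$. As $\psi_\ep=\phi$ on $K$, we get $\sup_{Z_\infty}|\phi_i-\phi|\to0$.
\end{proof}

\end{document}
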